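\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wstep}[1]{\stackrel{#1}{\Longrightarrow}}
\DeclareMathOperator*{\opt}{opt}

\title{A Short Self-Contained Proof that Weak Simulation\\
on One-Counter Nets Is Effectively Semilinear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofman, Mayr and Totzke proved that weak simulation on one-counter nets is
effectively semilinear, and hence decidable. Their proof rests on the same result
for strong simulation, whose difficult part is the belt theorem. We give a short
proof of the whole result, including the belt theorem. The main idea is that a
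player who can win from far on the opponent's side of a line can restart that
winning strategy again and again, and so tilt the line in their own favour.
\end{abstract}

\section{Introduction}

A \emph{one-counter net} consists of a finite set $Q$ of control states, a finite
set $\Act\ni\tau$ of actions, and transitions
$\delta\subseteq Q\times\Act\times\{-1,0,1\}\times Q$. Configurations
$(p,m)\in Q\times\N$ are written $pm$. There is a step $pm\step{a}p'm'$ between
two configurations if $(p,a,m'-m,p')\in\delta$. A \emph{weak step} $\wstep{a}$ is a
sequence of steps labelled by a word in $\tau^*a\tau^*$, or in $\tau^*$ if $a=\tau$.
A relation $X$ on configurations is a \emph{weak simulation} if, whenever
$(pm,qn)\in X$ and $pm\step{a}p'm'$, there is a weak step $qn\wstep{a}q'n'$ with
$(p'm',q'n')\in X$. We write $\leqq$ for the largest weak simulation.

\begin{theorem}[Hofman, Mayr, Totzke \cite{HMT}]\label{thm:main}
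Given a one-counter net and $p,q\in Q$, one can compute a semilinear description
of $\{(m,n): pm\leqq qn\}$. In particular, $\leqq$ is decidable.
\end{theorem}

\paragraph{Previous proofs.}
The known proofs have two layers. The first treats strong simulation, which
Abdulla and \v{C}er\={a}ns \cite{AC} proved decidable. Its core is the \emph{belt
theorem}: for each pair of control states, the frontier between simulation and
non-simulation lies between two parallel lines. Jan\v{c}ar, Moller and Sawa
\cite{JMS} gave a geometric proof, and Jan\v{c}ar, Ku\v{c}era and Moller \cite{JKM}
obtained effective semilinearity. Hofman, Lasota, Mayr and Totzke \cite{HLMT}
proved a belt theorem with polynomial bounds by analysing an auxiliary slope game.
The most recent simplification we know of is by Jan\v{c}ar, Osi\v{c}ka and Sawa
\cite{JOS}. They prove the qualitative belt theorem using ranks of positions and
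``black-white vector travel'', and then derive the quantitative one.

The second layer passes from strong to weak simulation. In \cite{HMT} it uses
guarded $\omega$-nets, $\omega$-nets, approximants with two ordinal indices, and an
encoding of these approximants into strong simulation. A refinement in
\cite{HLMT} shows that weak simulation is PSPACE-complete.

\paragraph{What is new.}
The contribution is the proof, and mainly its first layer.
\begin{itemize}
\item One short lemma about restarting strategies (Lemma~\ref{lem:restart}) gives
the belt theorem directly, with an explicit width. It needs no slope game, no
analysis of cycles and no ranks.
\item We read frontiers along the diagonals $m+n=t$. All values are then finite,
and horizontal and vertical belts need no separate treatment.
\item One periodicity lemma gives rational slopes, semilinearity and
effectiveness. We need no prior algorithm for the slopes or for single positions.
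\end{itemize}
We work with a general turn-based game, so the second layer needs no intermediate
net models and no ordinals. The $\omega^2$ bound of \cite{HMT} on approximants
follows in a few more lines. We do not reprove the PSPACE bound.

Several ideas are borrowed. Colourings, belts, and cutting and pasting inside
belts come from \cite{JMS,JKM}. Playing in phases occurs in \cite{HLMT}, and
transferring moves between translated positions underlies the vector travel of
\cite{JOS}. Our pigeonhole bound on the width is in the spirit of the quantitative
part of \cite{JOS}. Simulation is treated as a turn-based counter game in
\cite{energy}. Section~\ref{sec:weak} is a streamlined form of the threshold
iteration of \cite{HMT,HLMT}.

We use only two standard facts without proof. Turn-based reachability games are
determined. Presburger arithmetic is decidable, and its definable sets are,
effectively, exactly the semilinear sets \cite{GS}.

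\section{Quadrant games}

A \emph{quadrant game} has a finite set $V$ of \emph{states}, each owned by Spoiler
(she) or Duplicator (he). It has edges $v\step{d,e}w$, where $d,e\in\Z$ and
$|d|+|e|\le1$, and every state has an outgoing edge. A \emph{position} is a triple
$(v,m,n)\in V\times\N^2$. The owner of $v$ picks any edge $v\step{d,e}w$,
regardless of the counters, and the play moves to $(w,m+d,n+e)$. If $m$ becomes
$-1$, the play ends and Spoiler loses. If $n$ becomes $-1$, the play ends and
Duplicator loses. Duplicator wins all infinite plays.

A position is \emph{black} if Duplicator has a winning strategy from it.
Otherwise Spoiler has one, and the position is \emph{white}.

\begin{theorem}\label{thm:game}
The set of black positions of a quadrant game is effectively semilinear.
\end{theorem}

We prove this in Sections~\ref{sec:belts} and~\ref{sec:period}. We may assume that
$V$ contains states $\top$ and $\bot$ whose only outgoing edges are
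$\top\step{-1,0}\top$ and $\bot\step{0,-1}\bot$. Let $k=|V|$.

The game is \emph{monotone}: a black position stays black if we decrease $m$ or
increase $n$, since Duplicator can use the same strategy. Let
$f_v(t)\in\{0,\dots,t+1\}$ be the number of white positions $(v,m,n)$ with $m+n=t$.
By monotonicity,
\begin{equation}\label{eq:frontier}
(v,m,n)\text{ is black}\iff n\ge f_v(m+n).
\end{equation}
In particular, $f_\top(t)=0$ and $f_\bot(t)=t+1$. The \emph{slope} of $v$ is
\[
\theta_v=\limsup_{t\to\infty} f_v(t)/t\ \in[0,1].
\]

\section{Belts}\label{sec:belts}

For $\theta\in[0,1]$, the \emph{$\theta$-height} of a vector $(m,n)$, or of a
position with these counters, is
\[
h_\theta(m,n)=n-\theta(m+n)=(1-\theta)n-\theta m.
\]
This function is linear, and one move changes it by at most $1$. For
$(m,n)\in\N^2$ it is nonincreasing in $\theta$, and $-m\le h_\theta(m,n)\le n$.

\begin{lemma}[Restarting]\label{lem:restart}
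Let $\theta\in[0,1]$ and $c\ge0$, and measure heights by $h=h_\theta$.
\begin{enumerate}
\item[(a)] Let $A$ be the set of states that have a black position of height $<-c$.
Suppose that each of them even has one of height $<-c-2$. Then $\theta_v<\theta$
for all $v\in A$.
\item[(b)] Let $A$ be the set of states that have a white position of height $>c$.
Suppose that each of them even has one of height $>c+2$, and that the heights of
the black positions with state in $A$ are bounded below. Then $\theta_v>\theta$
for all $v\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $A\neq\emptyset$. For each $v\in A$ fix $x_v\in\N^2$ such that $(v,x_v)$ is
black of height $<-c-2$ in case (a), and white of height $>c+2$ in case (b). Let
$N$ bound the coordinates of all the $x_v$.

(a) Duplicator plays in \emph{phases}. In a phase that starts in a state $v\in A$,
he ignores the real counters and follows a winning strategy for $(v,x_v)$. That
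is, he imagines that the counters are $x_v+z$, where $z=(z_1,z_2)$ is the sum of
the edge vectors used so far in this phase. As soon as $h(z)\ge1$, the phase is
complete and the next one starts. A phase may also last forever.

Throughout a phase, including after its last move, $h(z)<2$ and therefore
$h(x_v+z)<-c\le0$. The imagined play cannot end with $n=-1$, because his strategy
is winning. It cannot end with $m=-1$, because the height would then be
nonnegative. So every imagined position is black and has height $<-c$. Hence,
throughout the phase,
\[
\text{the current state is in }A\qquad\text{and}\qquad z_2\ge-N.
\]
In particular, the next phase is well defined.

Some position has negative height, so $\theta>0$. Put
$\theta'=N\theta/(N+1)<\theta$. The total effect $z$ of a completed phase satisfies
\[
(N+1)\,h_{\theta'}(z)=N\,h(z)+z_2\ \ge\ N-N=0 .
\]
Now start from any position with state $v\in A$ and $\theta'$-height $\ge N$. Every
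phase then starts at real $\theta'$-height $\ge N$, and so with $n\ge N$. Since
$z_2\ge-N$, the real counter $n$ never becomes negative. Thus the starting
position is black. This gives $f_v(t)\le\theta't+N+1$ for all $t$, and so
$\theta_v\le\theta'<\theta$.

(b) Exchange the players and the counters. In each phase Spoiler follows a winning
strategy for $(v,x_v)$, until $h(z)\le-1$. The imagined height stays $>c\ge0$, so the
imagined play cannot end with $n=-1$. It cannot end with $m=-1$ either, because her
strategy is winning. As before, the state stays in $A$ and $z_1\ge-N$.

Some position has positive height, so $\theta<1$. Put
$\theta'=(N\theta+1)/(N+1)>\theta$. A completed phase satisfies
\[
(N+1)\,h_{\theta'}(z)=N\,h(z)-z_1\ \le\ -N+N=0 .
\]
Start from any position with state $v\in A$ and $\theta'$-height $\le-N$. Every phase
then starts with $m\ge N$, so the real counter $m$ never becomes negative.

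Spoiler must also avoid an infinite play. No phase lasts forever, because the
imagined play follows a winning strategy of hers. Each completed phase ends in $A$
and lowers the real $\theta$-height by at least $1$. Black positions with state in
$A$ have heights bounded below. So, unless she has already won, she eventually
reaches a white position, and there she switches to a winning strategy. Thus the
starting position is white. This gives $f_v(t)\ge\theta't-N$ for all $t$, and so
$\theta_v\ge\theta'>\theta$.
\end{proof}

\begin{lemma}[Belt theorem]\label{lem:belt}
Let $K=2k+1$. Then $|f_v(t)-\theta_vt|\le K$ for all $v\in V$ and $t\in\N$.
\end{lemma}

\begin{proof}
Define, with values in $[-\infty,\infty]$,
\[
\beta_v(\theta)=\sup\{-h_\theta(x):(v,x)\text{ black}\},\qquad
\gamma_v(\theta)=\sup\{h_\theta(x):(v,x)\text{ white}\}.
\]
Then $\beta_v$ is nondecreasing and $\gamma_v$ is nonincreasing. On the diagonal
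$m+n=t$, the position with $n=f_v(t)$ is black and the one with $n=f_v(t)-1$ is
white. So it suffices to prove $\beta_v(\theta_v)\le2k$ and
$\gamma_v(\theta_v)\le2k$. (If one of these two positions does not exist, then
$f_v(t)$ is $t+1$ or $0$ respectively, and the corresponding bound is trivial.)

Given any $k$ values, there is a $c\in\{0,2,\dots,2k\}$ such that none of them lies
in the interval $(c,c+2]$. Call such a $c$ a \emph{gap} for these values.

Fix $v$, put $\theta=\theta_v$, and let $c$ be a gap for the values
$\beta_w(\theta)$, $w\in V$. Lemma~\ref{lem:restart}(a) applies to
$A=\{w:\beta_w(\theta)>c\}$ and shows that $v\notin A$. Hence
$\beta_v(\theta_v)\le c\le2k$.

Next let $c$ be a gap for the values $\gamma_w(\theta_w)$, $w\in V$. Suppose that
$\gamma_v(\theta_v)>c$ for some $v$, and choose such a $v$ with $\theta=\theta_v$
least. Let $A=\{w:\gamma_w(\theta)>c\}$, so that $v\in A$. Each $w\in A$ has the
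following properties.
\begin{itemize}
\item $\theta_w\ge\theta$. Otherwise $\gamma_w(\theta_w)\ge\gamma_w(\theta)>c$,
contrary to the choice of $v$.
\item $\gamma_w(\theta)>c+2$. If $\theta_w=\theta$, this holds because $c$ is a gap.
If $\theta_w>\theta$, then $f_w(t)-\theta t$ is unbounded above, so
$\gamma_w(\theta)=\infty$.
\item $\beta_w(\theta)\le\beta_w(\theta_w)\le2k$.
\end{itemize}
So Lemma~\ref{lem:restart}(b) applies and gives $\theta_v>\theta$, a contradiction.
Hence $\gamma_v(\theta_v)\le c\le2k$ for all $v$.
\end{proof}

\section{Periodicity}\label{sec:period}

Consider families $g=(g_v)_{v\in V}$ of functions $\N\to\Z$, ordered pointwise, with
the convention $g_v(-1)=0$. Define a monotone operator $T$ by
\[
(Tg)_v(t)=\min\Big\{t+1,\ \max\Big\{0,\ \opt_{v\step{d,e}w}\big(g_w(t+d+e)-e\big)\Big\}\Big\},
\]
where $\opt$ is $\min$ if Duplicator owns $v$, and $\max$ if Spoiler does.

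\begin{lemma}\label{lem:fix}
We have $f=Tf$, and $g\ge Tg$ implies $g\ge f$.
\end{lemma}

\begin{proof}
Let $(v,m,n)$ be a position and $t=m+n$. Since $0\le n\le t$, we have
$n\ge(Tg)_v(t)$ if and only if
\begin{equation}\label{eq:move}
n+e\ge g_w(t+d+e)
\end{equation}
holds for some edge $v\step{d,e}w$ (if Duplicator owns $v$), or for all such edges
(if Spoiler does).

For $g=f$, inequality \eqref{eq:move} says exactly that Duplicator wins after the
move. If the play continues, this is \eqref{eq:frontier}. If the move ends the
play, it follows from $0\le f_w(t')\le t'+1$ for $t'\ge-1$. So $n\ge(Tf)_v(t)$ if
and only if $n\ge f_v(t)$, for all $0\le n\le t$. Both numbers lie in
$\{0,\dots,t+1\}$, so they are equal.

If $g\ge Tg$, then $g\ge0$, and by \eqref{eq:move} Duplicator can maintain the
invariant $n\ge g_v(m+n)$. So all positions satisfying it are black, which gives
$g\ge f$.
\end{proof}

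The \emph{profile} of $t\in\N$ is the vector
$(f_v(t)-\lfloor\theta_vt\rfloor)_{v\in V}$. By Lemma~\ref{lem:belt} its entries are
integers in $[-K,K]$, so there are at most $R=(2K+1)^k$ profiles. Let $\varepsilon$ be
the least positive difference between two slopes. It exists because
$\theta_\top=0$ and $\theta_\bot=1$.

\begin{lemma}\label{lem:period}
If $r,s\ge(2K+5)/\varepsilon$ have the same profile, then
\begin{equation}\label{eq:period}
f_v(r+i)-f_v(r)=f_v(s+i)-f_v(s)\qquad\text{for all }v\in V,\ i\in\N .
\end{equation}
\end{lemma}

\begin{proof}
By the symmetry between $r$ and $s$, it suffices to prove ``$\le$''. The number
\[
D_w=f_w(r)-f_w(s)=\lfloor\theta_wr\rfloor-\lfloor\theta_ws\rfloor
\]
depends only on the slope $\theta_w$, and is within $1$ of $\theta_w(r-s)$. Define
$g$ by
\[
g_w(t)=f_w(t)\quad(t\le r),\qquad g_w(r+i)=f_w(s+i)+D_w\quad(i\ge0).
\]
The two clauses agree at $r$, and $g_\top(t)=0$ and $g_\bot(t)=t+1$. We must show
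that $f\le g$.

Fix $v$ and $i\ge1$. Writing $0$ as $f_\top(s+i)$ and $s+i+1$ as $f_\bot(s+i)$, we see
that the equation $f_v(s+i)=(Tf)_v(s+i)$ is built by $\min$ and $\max$ from terms
\[
f_w(s+i+d+e)-e,\qquad |d|+|e|\le1 .
\]
Its truth depends only on the order of these terms, including ties. Add $D_w$ to
each term with state $w$, which turns it into $g_w(r+i+d+e)-e$. This preserves the
order:
\begin{itemize}
\item Terms whose states have the same slope are shifted by the same amount.
\item Terms whose states have different slopes are strictly ordered by slope, both
before and after. Indeed, by Lemma~\ref{lem:belt} a term is within $K+1$ of
$\theta_w(s+i)$ before, and within $K+2$ of $\theta_w(r+i)$ after, while
$\varepsilon s$ and $\varepsilon r$ exceed $2(K+2)$.
\end{itemize}
Hence $g$ and $Tg$ agree at every $t>r$.

Let $u=\min(f,g)$. At $t\le r$ we have $Tu\le Tf=f=u$. At $t>r$ we have
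$Tu\le\min(Tf,Tg)=u$. Lemma~\ref{lem:fix} now gives $f\le u\le g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Among any $R+1$ consecutive natural numbers, two have the same profile. So
\eqref{eq:period} holds for some $r<s\le r+R$. Then
$\theta_v=(f_v(s)-f_v(r))/(s-r)$ for all $v$, and therefore $\varepsilon\ge1/R$.
Knowing this, we can choose $r<s$ satisfying \eqref{eq:period} in the explicit
interval $[(2K+5)R,\,(2K+6)R]$.

So $f$ belongs to a computable finite list of \emph{candidates} $g$, obtained as
follows. Choose $r<s\le(2K+6)R$, choose values $g_v(t)\in\{0,\dots,t+1\}$ for
$t\le s$, and extend them by $g_v(s+i)=g_v(r+i)+g_v(s)-g_v(r)$. Each candidate is
effectively Presburger definable, so we can decide whether $g\ge Tg$. By
Lemma~\ref{lem:fix} and \eqref{eq:frontier}, the set of black positions is the
union of the sets $\{(v,m,n):n\ge g_v(m+n)\}$ over the candidates that pass this
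test.
\end{proof}

\section{Weak simulation}\label{sec:weak}

Fix a one-counter net. An \emph{$a$-path} is a path in its control graph labelled by
a word in $\tau^*a\tau^*$, or in $\tau^*$ if $a=\tau$. A path is \emph{executable}
from $qn$ if it starts in $q$ and keeps the counter nonnegative when started with
value $n$. It is \emph{short} if it has at most $2|Q|$ transitions. An
\emph{$(a,q')$-pump} is a short path that ends with a $\tau$-labelled cycle of
positive effect and can be extended, in the control graph, to an $a$-path ending
in $q'$. The short $a$-paths and the pumps form computable finite sets.

\begin{lemma}\label{lem:weak}
\begin{enumerate}
\item[(a)] If an $(a,q')$-pump is executable from $qn$, then $qn\wstep{a}q'n'$ for
arbitrarily large $n'$.
\item[(b)] If $qn\wstep{a}q'n'$, then a short $a$-path leads from $qn$ to some
$q'n''$ with $n''\ge n'$, or an $(a,q')$-pump is executable from $qn$.
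\end{enumerate}
\end{lemma}

\begin{proof}
(a) Repeat the cycle many times, then follow the extension.

(b) Take a shortest $a$-path that is executable from $qn$ and ends in $q'$ with
counter $\ge n'$. Every $\tau$-cycle on it has positive effect, since otherwise the
cycle could be deleted. If the path is not short, its first $2|Q|$ transitions
include $|Q|$ consecutive $\tau$-transitions, and hence a $\tau$-cycle. The prefix
ending with that cycle is a pump.
\end{proof}

After a pump, Duplicator's counter is as large as he likes, so only Spoiler's
counter matters. We therefore judge pumps by a table of thresholds
$M:Q\times Q\to\N\cup\{\infty\}$. Call a relation $X$ on configurations
\emph{$M$-closed} if, whenever $(pm,qn)\in X$ and $pm\step{a}p'm'$, there is a $q'$
such that
\begin{enumerate}
\item[(S)] a short $a$-path leads from $qn$ to some $q'n'$ with $(p'm',q'n')\in X$, or
\item[(P)] an $(a,q')$-pump is executable from $qn$, and $m'<M(p',q')$.
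\end{enumerate}
Unions of $M$-closed relations are $M$-closed. Let $W_M$ be the largest one.

\begin{lemma}\label{lem:WM}
Given $M$, the relation $W_M$ is effectively semilinear. Membership of $(pm,qn)$ in
$W_M$ is preserved by decreasing $m$ and by increasing $n$.
\end{lemma}

\begin{proof}
We build a quadrant game whose states include the pairs $(p,q)\in Q\times Q$. In
state $(p,q)$, Spoiler either resigns by moving to $\top$, or picks a transition
$(p,a,d,p')$ and adds $d$ to $m$. Duplicator then either resigns by moving to
$\bot$, or picks $q'$ and one of the following paths starting in $q$.
\begin{itemize}
\item A short $a$-path to $q'$. Its updates are applied to $n$ one by one, and the
play continues in state $(p',q')$.
\item An $(a,q')$-pump. Its updates are applied to $n$ one by one. If
$M(p',q')=\infty$, the play then moves to $\top$. Otherwise $m$ is decremented
$M(p',q')$ times and the play moves to $\bot$.
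\end{itemize}
Each of these finitely many options is a finite chain of edges through fresh
states. The second option wins for Duplicator exactly when the pump is executable
and Spoiler's counter, after her transition, is less than $M(p',q')$.

Hence the pairs $(pm,qn)$ for which $((p,q),m,n)$ is black form an $M$-closed
relation. Conversely, from a pair in $W_M$ Duplicator wins by always answering as
in (S) or (P). So $W_M$ consists exactly of these pairs. Now apply
Theorem~\ref{thm:game} and monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_0$ be the constant table $\infty$. Given $M_j$, put $W_j=W_{M_j}$ and define
$M_{j+1}$ by
\begin{equation}\label{eq:threshold}
m<M_{j+1}(p,q)\iff (pm,qn)\in W_j\text{ for some }n .
\end{equation}
By Lemma~\ref{lem:WM}, $M_{j+1}$ is well defined and computable. We have
$M_1\le M_0$. Moreover, $M_{j+1}\le M_j$ implies $W_{j+1}\subseteq W_j$ and hence
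$M_{j+2}\le M_{j+1}$. So each of the finitely many entries is nonincreasing in the
well-ordered set $\N\cup\{\infty\}$, and we eventually find an $i$ with
$M_{i+1}=M_i$. We show that $W_i$ equals $\leqq$.

\emph{$W_i$ is a weak simulation.} Let $(pm,qn)\in W_i$ and $pm\step{a}p'm'$.
Case (S) gives a matching weak step directly. In case (P) we have
$m'<M_i(p',q')=M_{i+1}(p',q')$. So $(p'm',q'n')\in W_i$ for some $n'$, and hence for
all large $n'$. Lemma~\ref{lem:weak}(a) supplies a matching weak step.

\emph{$\leqq$ is contained in every $W_j$.} We use induction on $j$. First,
$p'm'\leqq q'n'$ implies $m'<M_j(p',q')$. This is trivial for $j=0$, and otherwise
follows from the induction hypothesis and \eqref{eq:threshold}. Second, $\leqq$ is
preserved by increasing the right-hand counter, because
$\{(pm,q(n+1)):pm\leqq qn\}$ is a weak simulation. By these two facts and
Lemma~\ref{lem:weak}(b), $\leqq$ is $M_j$-closed, and so it is contained in $W_j$.

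Thus ${\leqq}=W_i$, which is effectively semilinear by Lemma~\ref{lem:WM}.
\end{proof}

\paragraph{Approximants.}
The same iteration gives the convergence bound of \cite{HMT}. Let $\leqq_0$ relate
all pairs of configurations. Let $pm\leqq_{\alpha+1}qn$ if every step
$pm\step{a}p'm'$ has an answer $qn\wstep{a}q'n'$ with $p'm'\leqq_\alpha q'n'$, and
take intersections at limit ordinals. By induction on $\alpha$, these relations
decrease, contain $\leqq$, and are preserved by increasing the right-hand counter.

\begin{corollary}
On every one-counter net, ${\leqq_{\omega\cdot\ell}}={\leqq}$ for some $\ell\in\N$.
In particular, ${\leqq_{\omega^2}}={\leqq}$.
\end{corollary}

\begin{proof}
We show ${\leqq_{\omega\cdot(j+1)}}\subseteq W_j$ by induction on $j$. Then
$\ell=i+1$ works. Put $\alpha=\omega\cdot j$. As above, $p'm'\leqq_\alpha q'n'$
implies $m'<M_j(p',q')$. Let $pm\leqq_{\alpha+\omega}qn$ and $pm\step{a}p'm'$. For
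every $r\in\N$ there is an answer leading into $\leqq_{\alpha+r}$. If
Lemma~\ref{lem:weak}(b) yields a pump for some $r$, then (P) holds. Otherwise one
of the finitely many short $a$-paths works for infinitely many $r$, and so leads
into $\leqq_{\alpha+\omega}$. Then (S) holds. Thus $\leqq_{\alpha+\omega}$ is
$M_j$-closed.
\end{proof}

Examples in \cite{HMT} show that no ordinal below $\omega^2$ works for all nets.

\end{document}
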